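\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\match}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\gp}{G_{\mathbf{p}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HR}{\textup{\texttt{HarmonicRanking}}}

\title{A Short Proof that Weighted Stochastic Matching\\
Admits a Better than $(1-1/\ee)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An instance of \emph{weighted stochastic matching} is a weighted graph whose
edges exist independently with known probabilities. In the \emph{query commit}
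model, an algorithm learns whether an edge exists by querying it, and every
successful query puts that edge in its matching for good.

\smallskip
Derakhshan and Farhadi [SODA'23] proved that bipartite instances admit a
$(1-1/\ee+0.0014)$-approximation. We give a short, self-contained proof of this
theorem, with the larger ratio $31/48>0.645$, and more generally
$2/3-\varepsilon$. The algorithm is the Harmonic Ranking of Peng and Tang, run
with uniform scores. Our contribution is an elementary analysis, which needs no
linear program and no computer.

\tableofcontents

\section{Introduction}

In markets such as kidney exchange, testing a potential match can oblige one to
carry it out. The query commit model captures this. We know a bipartite graph
$G=(A\cup B,E)$, and for each edge $e$ its weight $w_e$ and the probability
$p_e$ that it is \emph{realized}. We may query an edge between two unmatched
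vertices, and if it is realized it becomes part of our matching. The benchmark
is the expected weight of the best matching among the realized edges.

Querying from heaviest to lightest earns half of the benchmark. Gamlath, Kale,
and Svensson~\cite{GKS19} raised the ratio to $1-1/\ee$, and Derakhshan and
Farhadi~\cite{DF23} were the first to exceed that value, reaching
$1-1/\ee+0.0014<0.634$. We reprove their result in the following stronger form.

\begin{tcolorbox}[colback=black!10,colframe=black!10,arc=0pt]
\textbf{Main Theorem.} (See Theorem~\ref{thm:main}.)
Weighted stochastic matching on bipartite graphs has a polynomial-time query
commit algorithm whose approximation ratio is at least
$31/48>1-1/\ee+0.0014$.
\end{tcolorbox}

We know of four earlier works that pass $1-1/\ee$. The original
proof~\cite{DF23} rounds an LP with exponentially many constraints. It needs a
correlation analysis for a second round of queries, a separate rounding for
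instances where that round does not help, and numerically tuned parameters.
Chen, Huang, Li, and Tang~\cite{CHLT25} obtain $0.641$ by reducing to prophet
secretary matching and mixing two algorithms for that problem. Huang, Sun, Wu,
and Zhao~\cite{HSWZ25} obtain $0.659$ by a computer-aided analysis of their
Quadratic Ranking algorithm, and also give an analytic argument for a smaller
ratio above $1-1/\ee$. Finally, Peng and Tang~\cite{PT26} introduce Harmonic
Ranking and obtain $0.698$, using a score function with $240$ steps and a
maximum-flow computation as the certificate.

Our ratio is below that of Peng and Tang; what we gain is simplicity. The last
two works reduce the analysis to a minimization over a pair of unknown curves.
We avoid that minimization. In its place are a pointwise inequality with three
one-line cases and the sum of an arithmetic progression. The complete argument
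is in Sections~\ref{sec:alg}--\ref{sec:analysis} and invokes no outside result.

\subsection{Our Techniques}

\paragraph{The algorithm.}
We borrow the algorithm and its gain-sharing rule from Peng and
Tang~\cite{PT26}. Every vertex draws a random score. An edge of weight $w$ whose
end-points have scores $x$ and $y$ gets priority $wxy/(x+y)$, and edges are
queried greedily by priority. If this edge is matched, its end-points gain
$wy/(x+y)$ and $wx/(x+y)$, respectively. We take the scores to be uniform on a
grid in $(0,1)$.

\paragraph{Two known properties.}
Following Devanur, Jain, and Kleinberg~\cite{DJK13}, we bound the expected total
gain of the end-points of each realized edge. Call the \emph{fallback} of an
end-point the gain it would have if the other end-point were deleted. We use only
two facts about the algorithm.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} Each end-point gains at least its fallback.
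\item\label{p2} The edge is matched unless an end-point \emph{blocks} it, that
is, has a fallback at least as large as its share of the edge.
\end{enumerate}
Both facts are standard for algorithms of this kind, and versions of them appear
in~\cite{HTWZ19,HSWZ25,PT26}. Our formulation is closest to that
of~\cite{HSWZ25}.

\paragraph{Separating the two end-points.}
Scale the edge to have weight one, and let $a$ and $b$ be the fallbacks. By
\ref{p1} and \ref{p2}, the gains fall short of the weight by at most $1-a-b$,
and only when the edge is blocked. Here $a$ is an unknown function of $x$ and
$b$ is an unknown function of $y$, and the difficulty is that the two interact.

The new step is to give each end-point a \emph{target} for its fallback. The
targets are $1-x$ and $1-y$ if $x+y\ge1$, and zero otherwise. An end-point that
blocks pays for the loss as though the other had exactly met its target, and an
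end-point that misses its own target pays the difference. Each bill now involves
only one fallback. Whatever that fallback is, the bill of an end-point of score
$x$ averages to at most $x(1-x)$, up to a factor that tends to one as the grid is
refined. So in the limit the expected loss is at most
$2\int_0^1x(1-x)\,dx=1/3$.

\subsection{Further Related Work}

Matching with commitment goes back to Chen et al.~\cite{CIKMR09}, who limit the
number of queries at each vertex, and to Costello, Tetali, and
Tripathi~\cite{CTT12}, who do not. In the \emph{oblivious} version, the realized
graph is arbitrary and no probabilities are given. Tang, Wu, and
Zhang~\cite{TWZ23} achieve $1-1/\ee$ there for weighted bipartite graphs. Like
those of~\cite{HSWZ25,PT26}, our guarantee holds in this version as well.

Random vertex ranks originate in the Ranking algorithm of Karp, Vazirani, and
Vazirani~\cite{KVV90} for online matching. Under random arrivals, Mahdian and
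Yan~\cite{MY11} prove a ratio of $0.696$ for unweighted graphs. Huang, Tang, Wu,
and Zhang~\cite{HTWZ19} pass $1-1/\ee$ with vertex weights by letting the split
of an edge depend on random values at both of its end-points. Eden et
al.~\cite{EFFS21} present gain sharing without LP duality, as we do here.

\section{Preliminaries}

The input is a simple bipartite graph $G=(A\cup B,E)$ with weights $w_e$ and
probabilities $p_e$. We assume $w_e>0$, since other edges can be discarded. The
realized edges form the random subgraph $\gp$, and $\opt$ is a maximum weight
matching of $\gp$. We write $\W(\cdot)$ for the weight of a matching. An
algorithm with output $\match$ has approximation ratio at least $\rho$ if
\[
\E[\W(\match)]\ge\rho\cdot\E[\W(\opt)]
\]
on every input, where expectations are over $\gp$ and the algorithm's coins.

\paragraph{General notations.}
In an edge $(v,u)$ we have $v\in A$ and $u\in B$, and $s$ denotes a vertex on
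either side. The graph $K-s$ is $K$ with $s$ and its edges removed. We write
$c^+=\max\{c,0\}$, and $\mathbf{1}[\cdot]$ for an indicator.

\paragraph{Organization of the paper.}
Section~\ref{sec:alg} states the algorithm and its guarantee.
Section~\ref{sec:properties} proves \ref{p1} and \ref{p2}, and
Section~\ref{sec:analysis} derives the guarantee from them.

\section{The Algorithm}\label{sec:alg}

Fix an integer $n\ge2$ and let $R=\{\frac1n,\frac2n,\dots,\frac{n-1}{n}\}$.

\begin{tcolorbox}[colback=white,colframe=black,arc=0pt,boxrule=1pt]
\textbf{Algorithm 1.} \HR{} \cite{PT26} with uniform scores.
\begin{enumerate}[itemsep=1pt]
\item Each vertex $s$ independently draws a uniform \emph{score} $r_s\in R$.
\item Each edge $e=(v,u)$ gets \emph{priority}
$\displaystyle \pi_e=w_e\cdot\frac{r_vr_u}{r_v+r_u}$.
\item Scan the edges from highest to lowest priority, breaking ties by a fixed
order of $E$. If both end-points of the current edge are unmatched, query it,
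and match it if it is realized.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}[Main Theorem]\label{thm:main}
On bipartite graphs, \HR{} has approximation ratio at least
\[
\rho_n=\frac23\left(1-\frac1{n-1}\right).
\]
In particular, for $n=33$ it is a polynomial-time query commit algorithm with
approximation ratio at least $31/48>1-1/\ee+0.0014$.
\end{theorem}

\section{Properties of HarmonicRanking}\label{sec:properties}

In this section the scores, and hence the order of the edges, are fixed. For a
subgraph $K$ of $G$, let $\match(K)$ be the matching obtained by scanning the
edges of $K$ in this order and accepting each edge whose end-points are both
unmatched. The algorithm outputs $\match(\gp)$.

\begin{definition}[gains]
If $s$ is covered by an edge $e\in\match(K)$, its \emph{gain} is
$g_s(K)=\pi_e/r_s$. Otherwise $g_s(K)=0$.
\end{definition}

Every edge $e=(v,u)$ satisfies $\pi_e/r_v+\pi_e/r_u=w_e$, so
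\begin{equation}\label{eq:total}
\sum_{s\in A\cup B} g_s(K)=\W(\match(K)).
\end{equation}
The next two lemmas are properties \ref{p1} and \ref{p2}.

\begin{lemma}\label{lem:fallback}
For every edge $(v,u)$ of $K$, we have $g_v(K)\ge g_v(K-u)$ and
$g_u(K)\ge g_u(K-v)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. Run two scans of $K$ side
by side. In the second, regard $u$ as matched from the start, so that it
produces $\match(K-u)$. We claim that at all times:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every vertex of $A$ matched in the second scan is matched in the first;
\item every vertex of $B$ matched in the first scan is matched in the second.
\end{enumerate}
This holds initially, and can fail only when exactly one scan accepts an edge
$(v',u')$. If only the first accepts it, then $v'$ was unmatched in both scans by
(i). Hence $u'$ was already matched in the second, and the claim persists. If
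only the second accepts it, then $u'$ was unmatched in both scans by (ii). Hence
$v'$ was already matched in the first, and again the claim persists.

By (i), if the second scan matches $v$, then the first matches it no later, and
therefore by an edge of at least the same priority.
\end{proof}

\begin{lemma}\label{lem:block}
If an edge $e=(v,u)$ of $K$ is not in $\match(K)$, then
$g_v(K-u)\ge\pi_e/r_v$ or $g_u(K-v)\ge\pi_e/r_u$.
\end{lemma}

\begin{proof}
Some edge touching $v$ or $u$ is accepted before $e$ is scanned. Let $f$ be the
first one. It contains exactly one of the two vertices, by symmetry say $v$. No
edge at $u$ is accepted before $f$, so the scans of $K$ and $K-u$ accept the same
edges up to and including $f$. Thus $g_v(K-u)=\pi_f/r_v\ge\pi_e/r_v$.
\end{proof}

\section{Analysis of HarmonicRanking}\label{sec:analysis}

The theorem will follow by summing the next lemma over the edges of $\opt$.

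\begin{lemma}\label{lem:edge}
Fix the realized graph $\gp$ and an edge $e=(v,u)$ of it. In expectation over
the scores,
\[
\E[g_v(\gp)+g_u(\gp)]\ge\rho_n\, w_e .
\]
\end{lemma}

To prove it, condition on all scores other than $x=r_v$ and $y=r_u$. Define the
normalized fallbacks and the \emph{loss} by
\[
a=\frac{g_v(\gp-u)}{w_e},\qquad
b=\frac{g_u(\gp-v)}{w_e},\qquad
L=1-\frac{g_v(\gp)+g_u(\gp)}{w_e}.
\]
The scan of $\gp-u$ does not involve the score of $u$. So $a$ is a nonnegative
function of $x$ alone, and likewise $b$ is a nonnegative function of $y$ alone.
Say that $v$ \emph{blocks} if $a\ge\frac{y}{x+y}$, and that $u$ \emph{blocks} if
$b\ge\frac{x}{x+y}$. These are the two alternatives of Lemma~\ref{lem:block}, so
$e$ is matched if neither blocks. Together with Lemma~\ref{lem:fallback}, this
gives
\begin{equation}\label{eq:loss}
L\le1-a-b\ \text{ always},\qquad L=0\ \text{ if neither end-point blocks}.
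\end{equation}

\begin{definition}[targets and charges]
The \emph{target} is $t(x,y)=(1-x)\cdot\mathbf{1}[x+y\ge1]$, and the
\emph{charge} is
\[
C(a,x,y)=\bigl(t(x,y)-a\bigr)^+
+\mathbf{1}\!\left[a\ge\tfrac{y}{x+y}\right]\cdot\bigl(1-a-t(y,x)\bigr).
\]
\end{definition}

We charge $C(a,x,y)$ to $v$ and $C(b,y,x)$ to $u$; a charge may be negative. We
first show that the two charges cover the loss, and then that each is small on
average.

\begin{claim}\label{clm:cover}
For all $x,y\in R$, we have $L\le C(a,x,y)+C(b,y,x)$.
\end{claim}

\begin{proof}
Let $t_v=t(x,y)$ and $t_u=t(y,x)$, and note that $t_v+t_u\le1$. In each case we
compare with~\eqref{eq:loss}.
\begin{itemize}[itemsep=0pt]
\item If neither end-point blocks, both charges are nonnegative and $L=0$.
\item If exactly one blocks, say $v$, the charges sum to at least
$(1-a-t_u)+(t_u-b)=1-a-b$.
\item If both block, they sum to at least $(1-a-t_u)+(1-b-t_v)\ge1-a-b$.\qedhere
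\end{itemize}
\end{proof}

\begin{claim}\label{clm:average}
For every $x\in R$ and every number $a\ge0$, we have
$\displaystyle\frac1n\sum_{y\in R}C(a,x,y)\le x(1-x)$.
\end{claim}

\begin{proof}
Let $z$ be the largest element of $R\cup\{0\}$ with $a\ge\frac{z}{x+z}$. As
$\frac{y}{x+y}$ increases with $y$, the condition $a\ge\frac{y}{x+y}$ holds for
exactly the $nz$ scores $y\le z$. The targets are nonzero for exactly the $nx$
scores $y\ge1-x$. Therefore
\[
\frac1n\sum_{y\in R}C(a,x,y)=x(1-x-a)^++z(1-a)-S,
\qquad\text{where}\quad
S=\frac1n\sum_{\substack{y\in R\\ 1-x\le y\le z}}(1-y).
\]
With $z$ held fixed, the right side can only grow when we lower $a$ to
$a_0=\frac{z}{x+z}$. Put $\delta=x+z-1$. Then $z(1-a_0)=xa_0$ and
$a_0=1-x+\frac{x\delta}{x+z}$, so
\[
\frac1n\sum_{y\in R}C(a,x,y)\le x\cdot\max\{1-x,\,a_0\}-S
= x(1-x)+\frac{x^2\,\delta^+}{x+z}-S.
\]
If $\delta\le0$ we are done, because $S\ge0$. If $\delta>0$, the sum defining $S$
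is an arithmetic progression of $n\delta+1$ terms running from $x$ to $1-z$.
Hence
\[
S\ge\delta\cdot\frac{x+1-z}{2}\ge\delta\cdot\frac{x^2}{x+z},
\]
where the last step holds because $(x+1-z)(x+z)=x^2+x+z(1-z)\ge2x^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
The pair $(x,y)$ is uniform on $R^2$, and $a$ does not depend on $y$. Applying
Claim~\ref{clm:average} for each $x$ gives
\[
\E[C(a,x,y)]\le\frac{n}{(n-1)^2}\sum_{x\in R}x(1-x)
=\frac{n}{(n-1)^2}\cdot\frac{n^2-1}{6n}=\frac{n+1}{6(n-1)}.
\]
Since $b$ does not depend on $x$, the same bound holds for $\E[C(b,y,x)]$.
Claim~\ref{clm:cover} now yields
\[
\E[L]\le\frac{n+1}{3(n-1)}=1-\rho_n .
\]
Averaging over the scores of the other vertices proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scores are independent of $\gp$, so we may fix $\gp$ and with it $\opt$.
Gains are nonnegative and the edges of $\opt$ are disjoint. By \eqref{eq:total}
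and Lemma~\ref{lem:edge},
\[
\E[\W(\match(\gp))]\ \ge\sum_{(v,u)\in\opt}\E[g_v(\gp)+g_u(\gp)]
\ \ge\ \rho_n\,\W(\opt).
\]
Taking the expectation over $\gp$ gives the ratio $\rho_n$.

The algorithm queries only edges with two unmatched end-points and keeps every
realized edge it queries, so it obeys the query commit rule. For $n=33$ it draws
five random bits per vertex, sorts the edges, and scans them once, which takes
polynomial time. Finally,
$\rho_{33}=31/48>0.645>1-1/\ee+0.0014$.
\end{proof}

\end{document}
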